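\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\own}{\mathit{own}}
\newcommand{\mem}{\mathbf{mem}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\init}{c_{\mathit{init}}}
\newcommand{\tso}{\rightarrow_{\mathsf{TSO}}}
\newcommand{\dtso}{\rightarrow_{\mathsf{DTSO}}}
\newcommand{\drains}{\mathrel{\triangleright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\R}[1]{\textsf{#1}}

\title{Draining Load Buffers:\\ A Short Proof that Dual TSO is Equivalent to TSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdulla, Atig, Bouajjani and Ngo proved that a concurrent program reaches the
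same states under Total Store Ordering (TSO), where writes wait in store
buffers, as under their Dual TSO semantics, where values wait in load buffers.
Their proof reschedules entire computations, with a separate construction for
each direction.

We give a short proof that considers one step of one process at a time. It
rests on a single definition: run a process until the present contents of its
load buffer are used up, and regard the writes it has made meanwhile as a store
buffer. This relation is a forward simulation in one direction and a backward
simulation in the other. We also include short proofs of the two decidability
results that accompany the equivalence, for a fixed and for an arbitrary number
of processes.
\end{abstract}

\section{Introduction}

A multiprocessor usually lets a process continue before its writes have become
visible to the others. Total Store Ordering (TSO), the standard model of this
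behavior on x86 machines \cite{OSS09}, keeps the pending writes of each process
in an unbounded FIFO \emph{store buffer}. A finite-state program may then have
infinitely many configurations. Its reachability problem is nevertheless
decidable, by encodings into lossy channel systems \cite{ABBM10,AAC12}.

Abdulla, Atig, Bouajjani and Ngo \cite{AABN16,AABN18} replaced these encodings
by the \emph{Dual TSO} semantics (DTSO). There, a write reaches the memory at
once, and reads are served from a \emph{load buffer} of earlier memory values.
Their main theorem says that TSO and DTSO reach the same global states. Since
DTSO is a well-structured transition system, decidability follows, even for an
arbitrary number of processes. The equivalence is the long part of this
development. Its proof \cite[Appendix~A]{AABN18} takes sixteen lemmas. In one
direction it attaches indices to messages, derives memory views from them, and
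schedules the processes in phases. In the other it matches updates with writes
and rebuilds the buffers from intervals of the computation.

In this paper, we prove the equivalence with one relation and two lemmas of
four cases each. Think of a DTSO process as running late: it has collected
values from the memory but has not yet acted on them. Let it catch up on its
own, until it has deleted exactly the messages now in its buffer. The buffer
then holds just the writes made while catching up, and we take this to be the
store buffer of the corresponding TSO process. We call this \emph{draining}.
Draining involves neither the memory nor the other processes, so their steps
cannot disturb it. This is why the proof needs no indices, views, phases or
intermediate semantics. It covers the full model, including fences and atomic
read-writes, and uses no external result.

Section~\ref{sec:systems} states the theorem and Section~\ref{sec:proof} proves
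it. Sections~\ref{sec:dec} and~\ref{sec:par}, on which this proof does not
depend, recover the two decidability theorems of \cite{AABN18}.

\paragraph{Related Work.}
Forward and backward simulations are standard; see Lynch and Vaandrager
\cite{LV95}. Lahav and Boker \cite{LB20} use one relation in both of these
roles to justify a lossy semantics for causally consistent memory. A simulating
machine that lags behind a store-buffer machine appears in the reduction theorem
of Cohen and Schirmer \cite{CS09}, which gives sequential consistency for
programs that obey an ownership discipline. Banks et al.\ \cite{BEH17} show that
a different load-buffer model is sound for TSO by moving reads back in time;
that model allows strictly fewer behaviors than TSO. Spengler \cite{Spe24} shows
that the equivalence of TSO and DTSO does not extend to games.

The closest work is \cite{AABN16,AABN18}, which contains the only earlier proof
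of the equivalence that we know of. The Dual TSO semantics and all three
theorems below are due to its authors. So is the pairing of TSO updates with
DTSO writes, and of memory reads with propagations. Our contribution is the
draining relation, which lets this pairing be checked one step at a time. In
Sections~\ref{sec:dec} and~\ref{sec:par} we keep their orderings and their
method, but replace their rule-by-rule computation of predecessors with a size
bound.

\section{Preliminaries}

We write $\epsilon$ for the empty word, $|w|$ for the length of a word $w$, and
$u\cdot w$ for concatenation. A \emph{subword} of $w$ is obtained by erasing
some occurrences of letters from $w$. A \emph{transition system} consists of a
set of configurations, some of them initial, and a step relation $\rightarrow$,
whose reflexive and transitive closure is written $\rightarrow^*$. A
configuration $c$ is \emph{reachable} if $c_0\rightarrow^* c$ for some initial
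$c_0$. A set is reachable if one of its elements is.

\section{Concurrent Systems}\label{sec:systems}

We recall the definitions of \cite{AABN18}, with two changes of notation. The
oldest message of a buffer, its \emph{head}, is written on the left. The
messages of a store buffer carry the tag $\own$, so that store buffers are
special load buffers.

\subsection{Syntax}

Fix a finite set $\X$ of variables and a finite set $\V$ of values with
$0\in\V$. The \emph{operations} are $\mathsf{nop}$, $\mathsf{r}(x,v)$,
$\mathsf{w}(x,v)$, $\mathsf{fence}$ and $\mathsf{arw}(x,v,v')$, for $x\in\X$ and
$v,v'\in\V$. A \emph{concurrent system} is a tuple $(A_1,\dots,A_n)$, where
process $p$ is described by a finite automaton $A_p$ with an initial state and
transitions $(q,\mathit{op},q')$ labeled by operations.

A \emph{message} is a \emph{plain message} $(x,v)$ or an \emph{own-message}
$(x,v,\own)$. A \emph{load buffer} is a word of messages, and a \emph{store
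buffer} is a word of own-messages. Let $\last(b,x)$ be the value of the
rightmost own-message on $x$ in the buffer $b$, or $\bot$ if there is none.
Plain messages have no influence on $\last$.

A \emph{configuration} $c$ consists of a memory $\mem:\X\to\V$ and, for each
process $p$, a \emph{local configuration} $c(p)=(q,b)$, where $q$ is a state of
$A_p$ and $b$ is a buffer. The tuple of these states is the \emph{global state}
of $c$. In the initial configuration $\init$, all states are initial, all
buffers are empty, and all variables are $0$.

\subsection{Classical TSO Semantics}

A TSO-configuration has only store buffers. In a step $c\tso c'$, one process,
with local configuration $(q,b)$, applies a rule from the first or second group
of Figure~\ref{fig:rules}. If the rule has an operation $\mathit{op}$, the
process takes a transition $(q,\mathit{op},q')$ of its automaton. Otherwise it
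stays in $q$. Apart from the listed effect, nothing else changes.

\begin{figure}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
& Rule & Operation & Condition & Effect\\
\hline
Both & \R{Nop} & $\mathsf{nop}$ & & \\
& \R{Read-Own-Write} & $\mathsf{r}(x,v)$ & $\last(b,x)=v$ & \\
& \R{Fence} & $\mathsf{fence}$ & $b=\epsilon$ & \\
& \R{ARW} & $\mathsf{arw}(x,v,v')$ & $b=\epsilon$, $\mem(x)=v$ & $\mem(x):=v'$\\
\hline
TSO & \R{Write} & $\mathsf{w}(x,v)$ & & $b:=b\cdot(x,v,\own)$\\
& \R{Update} & & $b=(x,v,\own)\cdot u$ & $b:=u$, $\mem(x):=v$\\
& \R{Read from Memory} & $\mathsf{r}(x,v)$ & $\last(b,x)=\bot$, $\mem(x)=v$ & \\
\hline
DTSO & \R{Write} & $\mathsf{w}(x,v)$ & & $b:=b\cdot(x,v,\own)$,\\
& & & & $\mem(x):=v$\\
& \R{Propagate} & & $\mem(x)=v$ & $b:=b\cdot(x,v)$\\
& \R{Delete} & & $b=m\cdot u$, $m$ a message & $b:=u$\\
& \R{Read from Buffer} & $\mathsf{r}(x,v)$ & $\last(b,x)=\bot$, $b=(x,v)\cdot u$ & \\
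\hline
\end{tabular}
\caption{The rules of the two semantics.}
\label{fig:rules}
\end{figure}

\subsection{Dual TSO Semantics}

A DTSO-configuration may have arbitrary load buffers. Steps $d\dtso d'$ are
defined in the same way from the first and third groups of
Figure~\ref{fig:rules}. Note that a read does not consume a message, so a
propagated value may be read many times or never.

\subsection{Relation between the TSO and DTSO Reachability Problems}

Under either semantics, a global state is \emph{reachable} if it is the global
state of a reachable configuration with empty buffers. The \emph{reachability
problem} asks whether a given global state is reachable.

\begin{thm}[TSO-DTSO reachability equivalence]\label{thm:main}
A configuration with empty buffers is reachable under TSO iff it is reachable
under DTSO. In particular, the two semantics have the same reachable global
states.
\end{thm}

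\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first define draining and derive the theorem from two simulation lemmas.
Then we prove the lemma for the if direction and the lemma for the only if
direction.

\subsection{Draining a Load Buffer}

A \emph{local run} of a process is a sequence of moves on its local
configuration by the DTSO rules \R{Nop}, \R{Write}, \R{Read-Own-Write},
\R{Read from Buffer} and \R{Delete}, with the effect of \R{Write} on the memory
disregarded. None of these rules tests the memory.

\begin{defi}[Draining]
A local run from $(q,b)$ to $(r,s)$ \emph{drains} $(q,b)$ to $(r,s)$ if it
contains exactly $|b|$ deletes. For a DTSO-configuration $d$ and a
TSO-configuration $c$, we write $d\drains c$ if they have the same memory and,
for every process $p$, some local run of $p$ drains $d(p)$ to $c(p)$.
\end{defi}

Since buffers are FIFO, a draining run deletes precisely the messages of $b$,
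and $s$ is the word of the own-messages that the run has written.

\begin{exa}
Consider the process
$q_0\xrightarrow{\mathsf{w}(x,2)}q_1\xrightarrow{\mathsf{r}(y,0)}q_2$. A write,
a read and a delete drain $(q_0,(y,0))$ to $(q_2,(x,2,\own))$. The first is a
DTSO process that has fetched $y$ and executed nothing. The second is a TSO
process that has finished, with its write still pending. Both have seen $y=0$,
and neither has changed $x$ in the memory. \hfill$\triangle$
\end{exa}

We use three facts that can be read off the rules.
\begin{enumerate}
\item[(a)] The empty run drains $(q,\epsilon)$ to itself.
\item[(b)] Any local run can be executed under DTSO, and only its writes change
the memory. A run that drains to an empty buffer has no writes.
\item[(c)] A local run that starts from a store buffer and has no deletes never
meets a plain message, so it uses only \R{Nop}, \R{Write} and
\R{Read-Own-Write}. It can therefore be executed under TSO, where it leaves the
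memory unchanged. This applies to every run that drains an empty buffer.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e$ have empty buffers. By (a), $e\drains e$ and $\init\drains\init$.

Suppose that $\init\dtso^* e$. Starting from $e\drains e$, apply
Lemma~\ref{lem:back} to the steps of this computation from last to first. This
gives $c$ with $\init\drains c\tso^* e$. By (c), executing the draining runs of
the processes one after another gives $\init\tso^* c$.

Suppose that $\init\tso^* e$. Starting from $\init\drains\init$, apply
Lemma~\ref{lem:forth} to the steps from first to last. This gives $d$ with
$\init\dtso^* d\drains e$. By (b), executing the draining runs one after another
gives $d\dtso^* e$.
\end{proof}

In both lemmas only one process $p$ moves. The other processes keep their local
configurations and their draining runs, which do not depend on the memory. We
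therefore describe only $p$ and the memory.

\subsection{From Dual TSO to TSO}

\begin{lem}[Backward simulation]\label{lem:back}
If $d\dtso d'\drains c'$, then $d\drains c\tso^* c'$ for some $c$.
\end{lem}

\begin{proof}
Let the step take $p$ from $(q,b)$ to $(q',b')$, and let $\rho$ drain $(q',b')$
to $c'(p)=(r,s)$. In each case we drain $(q,b)$, which defines $c$, and then
reach $c'$ under TSO.
\begin{enumerate}
\item \R{Nop}, \R{Delete}, or a read. This move followed by $\rho$ drains
$(q,b)$ to $(r,s)$. The memory is unchanged, so $c=c'$.

\item \R{Write}, with $b'=b\cdot m$. The last delete of $\rho$ removes $m$. By
(c), the moves after it use only \R{Nop}, \R{Write} and \R{Read-Own-Write}. They
stay enabled if $m$ is left at the head, because an older message cannot alter a
value of $\last$ other than $\bot$. Hence the write, followed by $\rho$ without
its last delete, drains $(q,b)$ to $(r,m\cdot s)$. One \R{Update} now leads to
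$(r,s)$ and changes the memory as the DTSO write did.

\item \R{Propagate}, with $b'=b\cdot m$, $m=(x,v)$ and $\mem(x)=v$. Write
$\rho=\rho_1\rho_2$, where $\rho_1$ is the shortest prefix with $|b|$ deletes.
It ends in some $(r_1,m\cdot s_1)$. The message $m$ is plain and is not at the
head before any move of $\rho_1$. So, with $m$ erased, $\rho_1$ drains $(q,b)$
to $(r_1,s_1)$.

Along $\rho_2$, the only plain message is $m$, and the only delete removes it.
Erase $m$ and skip that delete. Every \R{Read from Buffer} in $\rho_2$ is then
an operation $\mathsf{r}(x,v)$ taken with no own-message on $x$ in the buffer;
replace it by \R{Read from Memory}. All other moves use \R{Nop}, \R{Write} or
\R{Read-Own-Write}. Under TSO none of these moves changes the memory, so
$\mem(x)=v$ throughout, and we have a TSO run from $(r_1,s_1)$ to $(r,s)$.

\item \R{Fence} or \R{ARW}. Here $b=b'=\epsilon$. Drain $(q,\epsilon)$ to
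itself. Under TSO, take the same step and then execute $\rho$, by (c).\qedhere
\end{enumerate}
\end{proof}

\subsection{From TSO to Dual TSO}

\begin{lem}[Forward simulation]\label{lem:forth}
If $d\drains c\tso c'$, then $d\dtso^* d'\drains c'$ for some $d'$.
\end{lem}

\begin{proof}
Let the step take $p$ from $(r,s)$ to $(r',s')$, and let $\rho$ drain
$d(p)=(q,b)$ to $(r,s)$. In each case we take DTSO steps, which define $d'$, and
then drain $d'(p)$ to $(r',s')$.
\begin{enumerate}
\item \R{Nop}, \R{Write} or \R{Read-Own-Write}. The memory is unchanged. Take
$d'=d$ and append the move to $\rho$.

\item \R{Update}, with $s=m\cdot s'$. The first write of $\rho$ produces $m$.
By (b), we can execute $\rho$ under DTSO up to and including this write, which
changes the memory as the update did. The buffer is now $u\cdot m$ for a suffix
$u$ of $b$. The rest of $\rho$ has $|u|$ deletes and ends in $(r,m\cdot s')$.
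With one more delete, it drains $d'(p)$ to $(r,s')=(r',s')$.

\item \R{Read from Memory}, with operation $\mathsf{r}(x,v)$. Since
$\mem(x)=v$, we can propagate $m=(x,v)$, so that $d'(p)=(q,b\cdot m)$. The
message $m$ does not affect $\last$, and every \R{Delete} or \R{Read from
Buffer} in $\rho$ concerns a message of $b$, which precedes $m$. Hence the moves
of $\rho$ lead from $(q,b\cdot m)$ to $(r,m\cdot s)$. As $\last(s,x)=\bot$, we
can continue by reading $m$ from the buffer and deleting it. This drains $d'(p)$
to $(r',s)=(r',s')$.

\item \R{Fence} or \R{ARW}. Here $s=s'=\epsilon$. By (b), executing $\rho$ under
DTSO leads to $(r,\epsilon)$ without changing the memory. Take the same step,
and drain $(r',\epsilon)$ to itself.\qedhere
\end{enumerate}
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{rem}
The same two inductions describe all reachable TSO-configurations, including
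those with pending writes: $c$ is reachable under TSO iff $d\drains c$ for some
$d$ reachable under DTSO. Finiteness of $\X$, $\V$ and the automata was not
used.
\end{rem}

\section{The DTSO Reachability Problem}\label{sec:dec}

We now turn to decidability. We recall the standard results that we need and
then apply them to DTSO.

\subsection{Well-structured Transition Systems}\label{sec:wsts}

A quasi-ordering $\sqsubseteq$ is a \emph{well-quasi-ordering} (wqo) if every
infinite sequence $a_0,a_1,\dots$ has $i<j$ with $a_i\sqsubseteq a_j$. Finite
products of wqos are wqos. By Higman's lemma \cite{Hig52}, words over a wqo form
a wqo, where $u$ is below $w$ if it is letterwise below a subword of $w$.

Write $M\up$ for the upward closure of $M$, and $\mathrm{Pre}(U)$ for the set of
configurations with a step into $U$. Suppose that:
\begin{enumerate}
\item[(W1)] $\sqsubseteq$ is a decidable wqo on the configurations of a
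transition system;
\item[(W2)] if $c_1\rightarrow c_2$ and $c_1\sqsubseteq c_3$, then
$c_3\rightarrow^* c_4$ for some $c_4\sqsupseteq c_2$;
\item[(W3)] from a configuration $e$ one can compute a finite set $B$ with
$B\up=\mathrm{Pre}(\{e\}\up)\up$.
\end{enumerate}
Then, from a finite set $M$, one can compute a finite set $N$ such that $N\up$
is the set of configurations from which $M\up$ can be reached
\cite{ACJT96}, \cite[Section~3]{FS01}.

\subsection{The DTSO Transition System is Well-structured}

\begin{thm}[Decidability of reachability]\label{thm:dec}
The DTSO reachability problem is decidable. Hence so is the TSO reachability
problem.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:wqo}--\ref{lem:pre} establish (W1)--(W3) for the ordering
defined below. Let $M$ be the finite set of configurations with the given global
state and empty buffers. Deletes lead from any element of $M\up$ into $M$. So
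$M$ is reachable iff $M\up$ is, that is, iff $\init\in N\up$. The claim for TSO
follows by Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Ordering.}
An occurrence of a message in a buffer is \emph{essential} if it is the
rightmost own-message on its variable. Write $b\sqsubseteq b'$ if $b$ is
obtained from $b'$ by erasing inessential occurrences. Such an erasure changes
neither $\last$ nor which of the remaining occurrences are essential. In
particular, $\sqsubseteq$ is transitive. We extend it to local configurations
and to configurations by comparing the buffers of each process and requiring
equal states and memories.

\begin{lem}[Well-quasi-ordering]\label{lem:wqo}
The ordering $\sqsubseteq$ is a decidable wqo.
\end{lem}

\begin{proof}
Mark the essential occurrences. A buffer has at most $|\X|$ marks, so an
infinite sequence of buffers has an infinite subsequence with a constant number
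of marks. By Higman's lemma, one of these marked words is a subword of a later
one, and no marked letter can have been erased. For (local) configurations, take
finite products. To decide $\sqsubseteq$, try all erasures.
\end{proof}

The rules inspect a buffer only through $\last$, its head and its emptiness.
Moreover, appending a message or deleting the head never makes an inessential
occurrence essential. This gives the following property.
\begin{enumerate}
\item[($*$)] Let $d_0$ be obtained from $d$ by erasing a set $E$ of inessential
occurrences, not including the head of the buffer of $p$. Then $p$ has the same
moves in $d_0$ and in $d$. If a move leads to $d_0'$ and $d'$ respectively, then
$d_0'$ is $d'$ with $E$ erased, and $d_0'\sqsubseteq d'$.
\end{enumerate}

\begin{lem}[Monotonicity]\label{lem:mono}
The relation $\dtso$ satisfies (W2).
\end{lem}

\begin{proof}
Let $p$ make the step $c_1\dtso c_2$, and fix an erasure that turns $c_3$ into
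$c_1$. From $c_3$, let $p$ delete its head as long as the head is one of the
occurrences to be erased. Then apply ($*$).
\end{proof}

Let $\|d\|$ be the total number of messages in the buffers of $d$.

\begin{lem}[Small predecessors]\label{lem:pre}
If $d\dtso d'\sqsupseteq e$, then some $d_0\sqsubseteq d$ with
$\|d_0\|\le\|e\|+|\X|+1$ has a step into $\{e\}\up$. Consequently, (W3) holds.
\end{lem}

\begin{proof}
Let $p$ make the step, and let $E$ be the set of occurrences erased from $d'$ to
obtain $e$. Form $d_0$ by erasing from $d$ all occurrences that lie in $E$,
except the head and the essential occurrences of the buffer of $p$ in $d$. There
are at most $|\X|+1$ of these, and every other occurrence of $d_0$ survives in
$e$. This gives the bound. By ($*$), $d_0$ has a step to $d'$ with a subset of
$E$ erased, and this configuration is above $e$.

For (W3), enumerate the finitely many configurations within the bound, and let
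$B$ consist of those with a step into $\{e\}\up$.
\end{proof}

\section{Parameterized Concurrent Systems}\label{sec:par}

A \emph{parameterized system} is given by one automaton $A$. Its
\emph{instances} are the concurrent systems $(A,\dots,A)$ of any size. The
\emph{parameterized reachability problem} asks, for a word $q_1\cdots q_k$ of
states, whether some instance has a reachable global state that contains
$q_1\cdots q_k$ as a subword.

\begin{thm}[Decidability of parameterized reachability]
The parameterized reachability problem is decidable under DTSO and under TSO.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, applied to each instance, it suffices to treat DTSO.
Take the disjoint union of the transition systems of all instances. Write
$e\trianglelefteq d$ if removing some processes from $d$, and renumbering the
rest in order, gives a configuration $\sqsupseteq e$. Condition (W1) follows
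from Lemma~\ref{lem:wqo} and Higman's lemma, applied to words of local
configurations, since there are finitely many memories. Condition (W2) follows
from Lemma~\ref{lem:mono}, with the additional processes idle.

For (W3), let $d\dtso d'\trianglerighteq e$ be a step of $p$, where $e$ has $n$
processes. If $p$ is not matched with a process of $e$, insert it into $e$ at
the corresponding position, with its state and its essential messages from $d'$.
Call the result $e^+$; if $p$ is matched, put $e^+=e$. Remove from $d$ and $d'$
the processes absent from $e^+$, and apply Lemma~\ref{lem:pre} to $e^+$. We
obtain $d_0\trianglelefteq d$ that has a step to a configuration
$\trianglerighteq e$, at most $n+1$ processes, and at most $\|e\|+2|\X|+1$
messages. So $B$ can again be found by enumeration.

Let $M$ be the finite set of configurations with global state $q_1\cdots q_k$
and empty buffers. Since deletes can empty all buffers, the answer is positive
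iff $M\up$ is reachable. Compute $N$ as in Section~\ref{sec:wsts}. Every
configuration below an initial one is initial, so $M\up$ is reachable iff $N$
contains an initial configuration.
\end{proof}

\section{Conclusion}

We have proved the equivalence of TSO and Dual TSO from one observation: a store
buffer is what remains after a load buffer has been drained. The resulting
relation is preserved forwards by TSO steps and backwards by DTSO steps, and it
describes all reachable TSO-configurations. It would be interesting to see
whether draining also gives short correctness proofs for load-buffer
presentations of other memory models.

\end{document}
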